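\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{main}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Pairs and quadruples of imaginary cyclic fields of degree $(p-1)/2$\\ with all class numbers divisible by $p$}
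\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p\equiv1\pmod 4$ we construct, unconditionally, an infinite family of pairs of imaginary cyclic fields of degree $(p-1)/2$ such that both fields have an ideal class of order $p$ which does not come from a proper subfield. Let $p\equiv5\pmod 8$, let $k_0$ be the subfield of degree $(p-1)/4$ of $\Q(\zeta_p)$, and let $d>1$ be any square free integer. Then we obtain $\gg X^{1/p-\epsilon}$ square classes of negative integers $D\ge -X$ for which $p$ divides the class numbers of all of $k_0(\sqrt D)$, $k_0(\sqrt{pD})$, $k_0(\sqrt{dD})$ and $k_0(\sqrt{pdD})$. We also remove ERH and the auxiliary prime from the construction of Aoki and Kishi by Lucas sequences, at the cost of a sparse exceptional set. An example shows that exceptions do occur.
\end{abstract}

\section{Introduction}\label{s:intro}

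Fix a natural number $N$. The search for pairs of quadratic fields whose class numbers are both multiples of $N$ goes back to Scholz \cite{Sc} ($N=3$). Later families are due to Iizuka, Konomi and Nakano \cite{IKN} ($N=3,5,7$), Aoki and Kishi \cite{AK1} ($N=5$) and Iizuka \cite{I} (any $N$, real fields whose radicands have a given difference), among others. For radicands with a given ratio, Komatsu proved the following.

\begin{theorem}[\cite{Ko}]\label{t:Ko}
Given integers $N,d>1$, there are infinitely many pairs of imaginary quadratic fields $\Q(\sqrt D)$, $\Q(\sqrt{dD})$ which both have an ideal class of order $N$.
\end{theorem}

Throughout, $p\ge5$ is a prime and $\zeta$ is a primitive $p$th root of unity. If $p\equiv1\pmod4$, then $k_0$ denotes the subfield of $\Q(\zeta)$ of degree $(p-1)/4$. Kishi \cite{Ki} found infinitely many imaginary cyclic fields of degree $p-1$ with relative class number divisible by $p$. Aoki and Kishi \cite{AK2} then considered pairs of degree $(p-1)/2$ for $p\equiv5\pmod 8$, as follows. Write $u=(t+b\sqrt p)/2>1$ for the fundamental unit of $k:=\Q(\sqrt p)$, denote conjugation in $k$ by a bar, and put
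\begin{gather*}
\cF_n:=\frac{u^n-\bar u^n}{u-\bar u},\qquad \cL_n:=u^n+\bar u^n,\qquad
D_{m,n}:=\cL_m(2\cF_m-\cF_n\cL_m)b,\\
\alpha=\alpha(m,n):=\cL_mu^n-\cF_mb\sqrt p,\qquad
f_\alpha(X):=(X^2-\alpha X+1)(X^2-\bar\alpha X+1).
\end{gather*}
For odd $m,n$ with $n>3$, Main Theorem~1 of \cite{AK2} asserts that $p$ divides the class numbers of $k_0(\sqrt{D_{m,n}})$ and $k_0(\sqrt{pD_{m,n}})$ under two conditions, both periodic in $m$ and $n$:
\begin{itemize}
\item[(i)] $p^2\mid D_{m,n}$;
\item[(ii)] for a prime $q\nmid 2bp$ and an $i\in\{1,2,4\}$, some root of $f_\alpha$ in $\FF_{q^i}$ is not a $p$th power there.
\end{itemize}
Their Main Theorem~2 says that (i) and (ii) can be satisfied if the extended Riemann hypothesis (ERH) is true.

For $p\equiv5\pmod 8$, the mere existence of infinitely many pairs $k_0(\sqrt D)$, $k_0(\sqrt{pD})$ with class numbers divisible by $p$ already follows from Theorem~\ref{t:Ko}. The interest of \cite{AK2} is that its classes belong to the cyclic fields themselves. Let us call an ideal class \emph{primitive} if its norm to every proper subfield is trivial. In a field of degree prime to $p$, a primitive class of order $p$ is not the extension of a class of a proper subfield.

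The purpose of this paper is to construct pairs with primitive classes of order $p$, with no hypothesis, for all $p\equiv1\pmod4$. These are all the primes for which imaginary fields of degree $(p-1)/2$ exist. The two fields may differ by any prescribed real quadratic twist. For $p\equiv5\pmod 8$ we obtain four fields with class numbers divisible by $p$ in place of two. We also prove an unconditional theorem on the fields of Aoki and Kishi, in which (ii) does not appear.

For the first result we specialize torsion points on the Jacobian of the curve
\[
y^2=x^{2p}-6x^p+1 .
\]
This way of producing ideal classes is due to Mestre \cite{M}, Gillibert and Levin \cite{GL}, and Bilu and Gillibert \cite{BG}. Two of our four torsion points are rational and correspond to the classes of Yamamoto \cite{Y}. The other two are modelled on Greenberg's theorem \cite{G} that the $(1-\zeta)^3$-torsion of the Jacobian of a Fermat quotient is defined over $\Q(\zeta)$. The recent preprint \cite{TK} applies a $(1-\zeta)^2$-torsion point, on a hyperelliptic Jacobian of dimension $(p-1)/2$, to tame kernels of real quadratic fields. The new feature of our curve is that it has such torsion points together with the involution $x\mapsto1/x$, and twisting by this involution distributes the classes among different fields. For the second result we keep the units of \cite{AK2} and replace (ii) by Diophantine arguments.

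\section{Main Theorems}\label{s:main}

By a character we mean a continuous homomorphism $\psi:G_\Q:=\Gal(\overline\Q/\Q)\to\FF_p^\times$. Let $K_\psi$ be the cyclic field fixed by its kernel, and put
\[
A(\psi):=\{c\in\Cl(K_\psi)[p]\mid g(c)=c^{\psi(g)}\text{ for all }g\in G_\Q\}.
\]
Let $\omega$ be the character given by $g(\zeta)=\zeta^{\omega(g)}$, and let $\chi_D$ be the character of $\Q(\sqrt D)$.

Fix a square free integer $d>1$. For integers $r,s$ define $R,S,D\in\Z$ by
\[
R+S\sqrt d:=(r+s\sqrt d)^p,\qquad D=D(r,s):=2dS^2-R^2,
\]
and put
\[
\cS:=\{(r,s)\in\N^2\mid \gcd(r,s)=1,\ \ p^2\mid r,\ \ r+d\text{ odd},\ \ r>ps\sqrt{2d}\}.
\]

\begin{main}\label{m:1}
Let $p\ge5$ be a prime. For all but finitely many $(r,s)\in\cS$, the integer $D=D(r,s)$ is negative and the four groups
\[
A(\chi_D),\qquad A(\chi_{dD}),\qquad A(\omega^2\chi_D),\qquad A(\omega^{-2}\chi_{dD})
\]
are nontrivial. For every $\epsilon>0$ and all large $X$, these integers $D$ with $|D|\le X$ give $\gg_{p,d,\epsilon}X^{1/p-\epsilon}$ distinct fields $\Q(\sqrt D)$.
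\end{main}

Put $K(D):=K_{\omega^2\chi_D}$. If $p\equiv1\pmod 4$, this is the quadratic extension of $k_0$ in $\Q(\zeta+\zeta^{-1},\sqrt D)$ other than $\Q(\zeta+\zeta^{-1})$ and $k_0(\sqrt D)$. If $p\equiv5\pmod 8$, it equals $k_0(\sqrt{pD})$.

\begin{corollary}\label{c:1}
Let $D$ be as in Main Theorem~\ref{m:1}.

$(1)$ If $p\equiv1\pmod4$, then $K(D)$ and $K(dD)$ are imaginary cyclic fields of degree $(p-1)/2$ with maximal real subfield $k_0$, and both have a primitive class of order $p$. They are distinct unless $d=p\equiv1\pmod 8$.

$(2)$ If $p\equiv5\pmod8$ and $d\ne p$, then $p$ divides the class numbers of the four distinct fields
\[
k_0(\sqrt D),\qquad k_0(\sqrt{pD}),\qquad k_0(\sqrt{dD}),\qquad k_0(\sqrt{pdD}).
\]

$(3)$ If $p\equiv5\pmod8$ and $d=p>5$, then the class groups of $k_0(\sqrt D)$ and $k_0(\sqrt{pD})$ both have $p$-rank at least $2$.

In each case $\gg X^{1/p-\epsilon}$ distinct pairs or quadruples occur with $|D|\le X$.
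\end{corollary}

Now let $p\equiv5\pmod8$ and put
\[
\cN:=\{(m,n)\in\Z^2\mid m,n\text{ odd},\ n>3,\ p^2\mid D_{m,n}\}.
\]
Let $\cE$ be the set of $(m,n)\in\cN$ for which at least one of $k_0(\sqrt{D_{m,n}})$ and $k_0(\sqrt{pD_{m,n}})$ has no primitive class of order $p$.

\begin{main}\label{m:2}
Let $p\equiv5\pmod8$ be a prime.

$(1)$ For every odd $m$ there is a residue class modulo $4p^2$ such that $(m,n)\in\cN$ for all $n>3$ in this class, whereas $(m,n)\in\cE$ for only finitely many $n$.

$(2)$ The number of $(m,n)\in\cE$ with $|m|,n\le X$ is $o(X^2)$. Thus $\cE$ has density zero in $\cN$.

$(3)$ If $p>5$, then $\cE$ contains no pair with $p\mid m$, $p\mid n$ and $m\le n\le2m$.

$(4)$ Any given field is equal to $k_0(\sqrt{D_{m,n}})$ for only finitely many $(m,n)\in\cN$.
\end{main}

\begin{remark}
(1) The proof shows that Main Theorem~2 of \cite{AK2} is true without ERH (Remark~\ref{r:ERH}).

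(2) The set $\cE$ can be nonempty, even if (ii) is imposed. For $p=5$ the pair $(-7,19)$ satisfies (i) and (ii), but one of the two class numbers is $16$. So Main Theorem~1 of \cite{AK2}, as stated in the arXiv version, needs a correction; see Example~\ref{e:counter}. We use none of the results of \cite{AK2}.

(3) We do not obtain simultaneous divisibility for an arbitrary finite list of multipliers. The finite exceptional sets in Main Theorems~\ref{m:1} and~\ref{m:2}~(1) come from Faltings' theorem and are not effective.
\end{remark}

\section{The framework}\label{s:frame}

Let $F$ be an abelian number field which contains $\zeta$ and whose Galois group has exponent $p-1$. Let $\psi$ be a character of $\Gal(F/\Q)$; a superscript $\psi$ denotes the $\psi$-eigenspace. Since $p\nmid[F:\Q]$, the groups $A(\psi)$, $\Cl(F)[p]^\psi$ and $(\Cl(F)/\Cl(F)^p)^\psi$ have the same order.

Every element of $A(\psi)$ is primitive. Indeed, if $K'\subsetneq K_\psi$, then the sum of $\psi$ over $\Gal(K_\psi/K')$ is zero, and $\Cl(K')[p]\to\Cl(K_\psi)$ is injective.

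\begin{lemma}\label{l:frame}
Let $\theta$ be a character of $\Gal(F/\Q)$ and let $1\ne\gamma\in(F^\times/F^{\times p})^\theta$.

$(1)$ If $\theta$ is nontrivial on the decomposition group of a prime $\mathfrak l$ of $F$, then $p\mid\ord_{\mathfrak l}\gamma$.

$(2)$ If $p\mid\ord_{\mathfrak l}\gamma$ for all $\mathfrak l$, and $\theta$ is odd and different from $\omega$, then $A(\theta)$ is nontrivial.

$(3)$ If $F(\sqrt[p]\gamma)/F$ is unramified, then $A(\omega\theta^{-1})$ is nontrivial.
\end{lemma}

\begin{proof}
(1) If $g$ fixes $\mathfrak l$, then $\ord_{\mathfrak l}\gamma\equiv\theta(g)\ord_{\mathfrak l}\gamma\pmod p$.

(2) Write $(\gamma)=\mathfrak a^p$. The class of $\mathfrak a$ lies in $\Cl(F)[p]^\theta$. If it is trivial, then $\gamma$ is represented by a unit. As $\theta$ is odd, $\gamma^2$ is then represented by the quotient of this unit by its complex conjugate, which is a root of unity. This forces $\theta=\omega$.

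(3) By the Kummer pairing, $\Gal(F/\Q)$ acts on $\Gal(F(\sqrt[p]\gamma)/F)$ through $\omega\theta^{-1}$. By class field theory this group is a quotient of $\Cl(F)$.
\end{proof}

\section{A hyperelliptic curve and its torsion points}\label{s:curve}

Let $C$ be the smooth projective curve $y^2=x^{2p}-6x^p+1$ over $\Q$, and let $J$ be its Jacobian. The curve has genus $p-1$ and good reduction outside $2p$. It has the automorphisms
\[
\sigma(x,y):=(x,-y),\qquad \iota(x,y):=(1/x,\,y/x^p),\qquad \rho(x,y):=(\zeta x,y).
\]
Here $\sigma$ is central and acts on $J$ as $-1$, while $\iota^2=1$ and $\iota\rho\iota=\rho^{-1}$.

The functions $z:=(1-x^p+y)/2$ and $z':=z\circ\sigma$ satisfy
\begin{equation}\label{e:zz}
z+z'=1-x^p,\qquad zz'=x^p .
\end{equation}
It follows that
\begin{equation}\label{e:z}
z'=\frac{1-z}{1+z},\qquad x^p=\frac{z(1-z)}{1+z},\qquad z\circ\iota=-\frac1z .
\end{equation}
Thus $z:C\to\mathbb P^1$ is the quotient by $\rho$. It is totally ramified over $a=0,1,-1,\infty$, and we write $P_a\in C(\Q)$ for the point over $a$. Then $\dv x=P_0+P_1-P_{-1}-P_\infty$. The involution $\iota$ interchanges $P_0$ with $P_\infty$ and $P_1$ with $P_{-1}$.

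\begin{proposition}\label{p:tors}
There are nonzero points $e_0,e_1,e_2,e_3\in J[p]$ such that $\iota e_i=(-1)^ie_i$ and, for all $g\in G_\Q$,
\[
ge_0=e_0,\qquad ge_1=e_1,\qquad ge_2=\omega(g)^{-1}e_2,\qquad ge_3=\omega(g)^{-2}e_3 .
\]
\end{proposition}

\begin{proof}
(i) Put $e_0:=[P_0-P_{-1}]$ and $e_1:=[P_0-P_\infty]$. These rational points are nonzero because $C$ has positive genus. The divisors of $z/(1+z)$ and $z$ show that $p$ kills them. Clearly $\iota e_1=-e_1$, and the divisor of $x$ gives $\iota e_0=[P_\infty-P_1]=e_0$.

Since $C/\langle\rho\rangle$ has genus $0$, the endomorphism $\rho$ of $J$ generates a ring isomorphic to $\Z[\zeta]$. Put $\pi:=\rho-\rho^{-1}$, so that $\iota\pi=-\pi\iota$. As $\pi^{p-1}$ is $p$ times a unit, $\pi$ is an isogeny of degree $p^2$, and $J[\pi^3]\subset J[p]$. Hence
\begin{equation}\label{e:ker}
J[\pi]=\FF_pe_0\oplus\FF_pe_1 .
\end{equation}
If $\omega(g)=a$, then $g\pi g^{-1}=\rho^a-\rho^{-a}=\pi(\rho^{a-1}+\rho^{a-3}+\dots+\rho^{1-a})$. This is congruent to $a\pi$ modulo $\pi^3$, because $\rho^i+\rho^{-i}\equiv2\pmod{\pi^2}$. Therefore
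\begin{equation}\label{e:twist}
g(\pi e)=\omega(g)\,\pi(ge)\qquad(e\in J[\pi^3],\ g\in G_\Q).
\end{equation}

(ii) We construct $e_2$. Let $(\ ,\ )$ be the symbol of degree $p$ with values in the Brauer group of $\Q(\zeta)(z)$. Since $-1$ is a $p$th power, the Steinberg relations give
\[
\Bigl(\frac{z(1-z)}{1+z},\,z\Bigr)=(-z,z)\,(1-z,z)\,(1+z,-z)^{-1}=1 .
\]
By \eqref{e:z}, this says that $z$ is the norm to $\Q(\zeta)(z)$ of some $\phi\in\Q(\zeta)(C)$. So the divisor $P_0-P_\infty-\dv\phi$ is killed by $1+\rho+\dots+\rho^{p-1}$. In other words, its coefficients have sum zero on each $\rho$-orbit of closed points of $C$ over $\Q(\zeta)$. It is therefore equal to $(\rho-\rho^{-1})\cD$ for a divisor $\cD$ defined over $\Q(\zeta)$. After subtracting a multiple of $P_0$, we may assume that $\deg\cD=0$.

Thus $e:=[\cD]\in J(\Q(\zeta))$ satisfies $\pi e=e_1$. So does $(e+\iota e)/2$, computed in $J[p]$, and we may assume that $\iota e=e$. Put
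\[
e_2:=-\sum_{g\in\Gal(\Q(\zeta)/\Q)}\omega(g)\,ge .
\]
Then $\iota e_2=e_2$ and $ge_2=\omega(g)^{-1}e_2$. By \eqref{e:twist} we have $\pi e_2=-(p-1)e_1=e_1\ne0$.

(iii) We construct $e_3$. Choose $e'\in J(\overline\Q)$ with $\pi e'=e_2$. Replacing $e'$ by $(e'-\iota e')/2$, we may assume that $\iota e'=-e'$. For $g\in G_\Q$, formula \eqref{e:twist} gives $\pi(\omega(g)^2ge')=e_2$. So $\omega(g)^2ge'-e'$ lies in $J[\pi]$, and $\iota$ acts on it as $-1$. By \eqref{e:ker},
\[
\omega(g)^2ge'-e'=c(g)e_1,\qquad c(g)\in\FF_p,
\]
and $c(gg')=c(g)+\omega(g)^2c(g')$.

Suppose that $e'$ is not defined over $\Q(\zeta)$. Then $c$ cuts out a cyclic extension of $\Q(\zeta)$ of degree $p$, on whose Galois group $G_\Q$ acts through $\omega^2$. Its Kummer generator $\gamma$ lies in the $\omega^{-1}$-eigenspace. The extension is unramified outside $2p$ by good reduction, and $\omega^{-1}$ is nontrivial on the decomposition groups at $2$ and $p$. By Lemma~\ref{l:frame}~(1), all valuations of $\gamma$ are divisible by $p$. Since $p\ge5$, Lemma~\ref{l:frame}~(2) shows that $A(\omega^{p-2})$ is nontrivial. By Herbrand's theorem \cite[Theorem~6.17]{W}, $p$ then divides the Bernoulli number $B_2=1/6$, which is absurd.

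Hence $e'\in J(\Q(\zeta))$. The point $e_3:=-\sum_{g\in\Gal(\Q(\zeta)/\Q)}\omega(g)^2ge'$ satisfies $\pi e_3=e_2$ and has the required properties.
\end{proof}

\section{Kummer generators}\label{s:kummer}

Let $F$ be a field containing $\Q(\zeta)$, and let $P\in C(F)$ and $e\in J(\Q(\zeta))[p]$. Represent $e$ by a divisor $\cD$ over $F$ whose support avoids $P$ and $\sigma P$. Choose $\phi\in F(C)$ with $\dv\phi=p\cD$, and put
\[
\gamma_e(P):=\phi(P)/\phi(\sigma P)\in F^\times/F^{\times p}.
\]
Other choices multiply $\phi$ by a constant and a $p$th power, so $\gamma_e(P)$ is well defined. The definition gives
\begin{equation}\label{e:rules}
\begin{gathered}
\gamma_{e+e'}(P)=\gamma_e(P)\gamma_{e'}(P),\qquad \gamma_e(\sigma P)=\gamma_e(P)^{-1},\\
\gamma_e(\iota P)=\gamma_{\iota e}(P),\qquad g(\gamma_e(P))=\gamma_{ge}(gP)\quad(g\in\operatorname{Aut}F).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:good}
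If $F$ is a number field and $\mathfrak l\nmid2p$, then $p\mid\ord_{\mathfrak l}\gamma_e(P)$.
\end{lemma}

\begin{proof}
Take the smooth proper model of $C$ over the local ring at $\mathfrak l$. Multiply $\phi$ by a constant so that its divisor on the model does not contain the special fibre. This divisor is then $p$ times the closure of $\cD$. Intersecting it with the sections $P$ and $\sigma P$, we see that $p$ divides the valuations of $\phi(P)$ and $\phi(\sigma P)$.
\end{proof}

On extensions of $\Q_p$ we use the valuation $\ord_p$ with $\ord_pp=1$.

\begin{lemma}\label{l:local}
Let $F$ be a finite extension of $\Q_p(\zeta)$. If $\iota e=e$ and $\ord_p(x(P)+1)>p/(p-1)$, then $\gamma_e(P)=1$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of integers of $F$ and put $X_0:=x(P)+1$. For $x=X-1$ we have $x^{2p}-6x^p+1=8W(X)^2$ with $W\in1+X\Z_p[[X]]$. Put $y_0:=y(P)/W(X_0)$ and $Q:=(-1,y_0)\in C(F)$. Then $\iota Q=\sigma Q$. By \eqref{e:rules} we get $\gamma_e(Q)=\gamma_e(Q)^{-1}$, that is, $\gamma_e(Q)=1$.

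Choose $\cD$ to avoid $Q$ and $\sigma Q$ as well. The substitution $x=X-1$, $y=y_0W(X)$ embeds $F(C)$ in the fraction field of $\cO[[X]]$. Each irreducible distinguished polynomial defines a valuation of this field which is trivial on $F$. Its value at $\phi$ is a multiple of $p$, because $\dv\phi=p\cD$. By Weierstrass preparation,
\[
\phi=c\,H(X)^p\,U(X),\qquad c\in F^\times,\quad H\in F(X),\quad U\in1+X\cO[[X]].
\]
The binomial series for $(1+T)^{1/p}$ converges when $\ord_pT>p/(p-1)$, so $U(X_0)\in F^{\times p}$. Hence $\phi(P)/\phi(Q)\in F^{\times p}$. In the same way $\phi(\sigma P)/\phi(\sigma Q)\in F^{\times p}$. Thus $\gamma_e(P)=\gamma_e(Q)=1$.
\end{proof}

\begin{lemma}\label{l:nontriv}
Let $e\ne0$, and let $F_0$ be a number field containing $\zeta$. There are only finitely many $P\in C(\overline\Q)$ such that $x(P)\in F_0$, the field $F:=F_0(y(P))$ is quadratic over $F_0$, and $\gamma_e(P)=1$ in $F^\times/F^{\times p}$.
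\end{lemma}

\begin{proof}
Fix $\cD$ and $\phi$ over $F_0$, and discard the points in the supports of $\cD$ and $\sigma\cD$. The function $\Psi:=\phi/(\phi\circ\sigma)$ has divisor $p(\cD-\sigma\cD)$, and $\cD-\sigma\cD$ has class $2e\ne0$. Hence $T^p=\Psi$ defines a geometrically connected \'etale cover $Y\to C$ of degree $p$.

The involution $\tilde\sigma(P,T):=(\sigma P,1/T)$ of $Y$ inverts the action of the $p$th roots of unity. So it has exactly one fixed point over each of the $2p$ Weierstrass points. By the Hurwitz formula, $Z:=Y/\langle\tilde\sigma\rangle$ has genus $(p-1)(p-2)/2\ge2$.

Let $P$ be as in the statement, say $\Psi(P)=T^p$ with $T\in F$, and let $g$ generate $\Gal(F/F_0)$. Since $gP=\sigma P$, we have $(Tg(T))^p=1$. Multiplying $T$ by a power of $\zeta$, we may assume that $Tg(T)=1$. Then $g(P,T)=\tilde\sigma(P,T)$, and we obtain a point of $Z(F_0)$ over $x(P)$. By Faltings' theorem \cite{F}, $Z(F_0)$ is finite.
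\end{proof}

\section{Proof of Main Theorem~\ref{m:1}}\label{s:proof1}

For $(r,s)\in\cS$ put $\xi:=r+s\sqrt d$, $\xi':=r-s\sqrt d$ and $x_0:=\xi/\xi'$. We first record the local properties of $D$.

\begin{lemma}\label{l:D}
$(1)$ We have $D<0$.

$(2)$ Both $\chi_D$ and $\chi_{dD}$ are ramified at $2$.

$(3)$ At every prime above $p$ we have $\ord_p(x_0+1)\ge3/2$. The character $\chi_{dD}$ is unramified at $p$.
\end{lemma}

\begin{proof}
(1) Write $s\sqrt d/r=\tanh a$. Then $S\sqrt d/R=\tanh pa\le p\tanh a<1/\sqrt2$.

(2) The integer $R^2-dS^2=(r^2-ds^2)^p$ is odd, and $r\mid R$. If $d$ is odd, then $R$ is even and $S$ is odd, so $D\equiv dD\equiv2\pmod4$. If $d$ is even, then $R$ is odd, so $D\equiv3$ and $dD\equiv2\pmod4$.

(3) We have $x_0+1=2r/\xi'$, with $\ord_pr\ge2$ and $\ord_p\xi'=\ord_p\sqrt d\le1/2$. It follows that $R/(S\sqrt d)=(x_0^p+1)/(x_0^p-1)$ has positive valuation. Hence $dD=2(dS)^2\bigl(1-R^2/(2dS^2)\bigr)$ lies in $2\Q_p^{\times2}$.
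\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m:1}]
Put $F_0:=\Q(\zeta,\sqrt d)$ and $F:=F_0(\sqrt D)$. By Lemma~\ref{l:D}~(2), neither $\sqrt D$ nor $\sqrt{dD}$ lies in $\Q(\zeta)$, so $[F:F_0]=2$. Since $\xi^{2p}-6(\xi\xi')^p+\xi'^{\,2p}=4D$, we have the points
\[
P:=\Bigl(\frac{\xi}{\xi'},\,\frac{2\sqrt D}{\xi'^{\,p}}\Bigr),\qquad
\iota P=\Bigl(\frac{\xi'}{\xi},\,\frac{2\sqrt D}{\xi^p}\Bigr)
\]
of $C(F)$. If $\chi_D(g)=(-1)^i$ and $\chi_d(g)=(-1)^j$, then $gP=\sigma^i\iota^jP$. Put $\gamma_i:=\gamma_{e_i}(P)$. By \eqref{e:rules} and Proposition~\ref{p:tors}, the elements $\gamma_0,\gamma_1,\gamma_2,\gamma_3$ lie in the eigenspaces of $F^\times/F^{\times p}$ for
\[
\chi_D,\qquad\chi_{dD},\qquad\omega^{-1}\chi_D,\qquad\omega^{-2}\chi_{dD},
\]
respectively. The number $x_0$ determines $(r,s)$. So by Lemma~\ref{l:nontriv}, after discarding finitely many pairs, we may assume that all $\gamma_i\ne1$.

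We claim that all valuations of the $\gamma_i$ are divisible by $p$. Outside $2p$ this is Lemma~\ref{l:good}. Above $2$ it follows from Lemma~\ref{l:frame}~(1), since the four characters are ramified at $2$. Let $\mathfrak p\mid p$. As $3/2>p/(p-1)$, Lemmas~\ref{l:local} and~\ref{l:D}~(3) show that $\gamma_0$ and $\gamma_2$ are $p$th powers in $F_{\mathfrak p}$. The element $\gamma_1=z(P)/z'(P)$ is a $\mathfrak p$-adic unit by \eqref{e:zz}, because $x_0$ is one. Finally $\omega^{-2}\chi_{dD}$ is ramified at $p$ by Lemma~\ref{l:D}~(3), so Lemma~\ref{l:frame}~(1) applies to $\gamma_3$. This proves the claim.

The characters of $\gamma_0,\gamma_1,\gamma_3$ are odd, and they differ from $\omega$ because they are ramified at $2$. By Lemma~\ref{l:frame}~(2), the groups $A(\chi_D)$, $A(\chi_{dD})$ and $A(\omega^{-2}\chi_{dD})$ are nontrivial. The extension $F(\sqrt[p]{\gamma_2})/F$ is unramified outside $p$ and split above $p$. By Lemma~\ref{l:frame}~(3), $A(\omega^2\chi_D)$ is nontrivial.

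It remains to count the fields. There are $\gg H^2$ pairs $(r,s)\in\cS$ with $r\le H$, and they satisfy $|D|\le(2H)^{2p}$. For a square free integer $\Delta$, the pairs with $D\in\Delta\Q^{\times2}$ give distinct rational points on the twist $C_\Delta:\Delta Y^2=D(T,1)$ of $C$. Let $J_\Delta$ be its Jacobian. Silverman's theorem \cite{Si} states that
\[
\#C_\Delta(\Q)\le c\cdot7^{\operatorname{rank}J_\Delta(\Q)},
\]
with $c$ depending only on $C$. The Galois module $J_\Delta[2]$ does not depend on $\Delta$, and $J_\Delta(\Q)/2J_\Delta(\Q)$ embeds in the part of $H^1(\Q,J_\Delta[2])$ unramified outside $2pd\Delta$. Hence the rank is $O(1+\nu)$, where $\nu$ is the number of prime factors of $\Delta$. So each $\Delta$ arises from $O_\epsilon(H^\epsilon)$ of our pairs. Taking $H=X^{1/(2p)}/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:1}]
The characters $\omega^2\chi_D$ and $\omega^2\chi_{dD}$ are odd. Their odd powers are ramified at $2$, and their square $\omega^4$ cuts out $k_0$. So they have order $(p-1)/2$. The inverse of the second one is $\omega^{-2}\chi_{dD}$. Hence $K(D)$ and $K(dD)$ have primitive classes of order $p$ by \S\ref{s:frame}. If $K(D)=K(dD)$, then $\omega^2\chi_{dD}=(\omega^2\chi_D)^j$ with $j$ odd. Then $\chi_d$ is a power of $\omega^4$, which forces $d=p\equiv1\pmod 8$. This proves (1).

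Let $p\equiv5\pmod8$. Then $K(D)=k_0(\sqrt{pD})$ and $K(dD)=k_0(\sqrt{pdD})$. The groups $A(\chi_D)$ and $A(\chi_{dD})$ inject into the class groups of $k_0(\sqrt D)$ and $k_0(\sqrt{dD})$. This gives (2). If $d=p>5$, each of the two fields has a nontrivial eigenspace for a character of order $2$ and another for a character of order $(p-1)/2>2$. This gives (3). Finally, a given field $K(D)$ has only $(p-1)/2$ characters, so it arises from boundedly many fields $\Q(\sqrt D)$.
\end{proof}

\section{Proof of Main Theorem~\ref{m:2}}\label{s:proof2}

In this section $p\equiv5\pmod8$, $(m,n)\in\cN$ and $D:=D_{m,n}$. Since $|\cL_m|\ge\cF_m>0$ and $\cF_n>2$, we have $D<0$. Recall that $u\bar u=-1$ and that $k$ has odd class number. Put
\[
v:=u^{|m|},\qquad w:=\operatorname{sgn}(m)\,u^n .
\]
Then
\begin{equation}\label{e:alpha}
\alpha=(v-v^{-1})w-(v+v^{-1}),\qquad \bar\alpha=(v+v^{-1})-(v-v^{-1})w^{-1},
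\end{equation}
and squaring gives
\begin{equation}\label{e:disc}
\alpha^2-4=-Du^n\sqrt p,\qquad\bar\alpha^2-4=-Du^{-n}\sqrt p .
\end{equation}
In particular $\bar\alpha>2$. Define $\eta>1$ by $\eta+\eta^{-1}=\bar\alpha$, and put $\eps:=(v\eta-1)/(v-\eta)$. The first of the following identities restates \eqref{e:alpha}, and the other two follow from it by substituting for $w$:
\begin{equation}\label{e:eps}
(v-\eta)\Bigl(1-\frac1{v\eta}\Bigr)=\frac{v-v^{-1}}w,\qquad
\eps+\eps^{-1}=\alpha,\qquad \eps-\eps^{-1}=w(\eta-\eta^{-1}).
\end{equation}
So $\eps^{\pm1},\eta^{\pm1}$ are the roots of $f_\alpha$. They are units of the real field $L:=k(\sqrt{-Du\sqrt p})$.

\begin{lemma}\label{l:L}
We have $L=K_\psi$, where $\psi:=\omega^{(p-1)/4}\chi_D$.
\end{lemma}

\begin{proof}
Write the quartic subfield of $\Q(\zeta)$ as $k(\sqrt\delta)$. The only finite prime of $k$ which ramifies in it is $(\sqrt p)$. As the class number of $k$ is odd, we may take $\delta$ to be $\sqrt p$ times a unit. The field is imaginary because $p\equiv5\pmod8$, so $\delta$ is totally negative, and we may take $\delta=-u\sqrt p$. Now $\psi^2=\chi_p$, and the restriction of $\psi$ to $\Gal(\overline\Q/k)$ cuts out $k(\sqrt{\delta D})=L$.
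\end{proof}

Let $\tau$ be the generator of $\Gal(L/\Q)$ with $\tau\eps=\eta$ and $\tau\eta=\eps^{-1}$. There are two integers $j$ with $0<j<p$ and $j^2\equiv-1\pmod p$. We call $(m,n)$ \emph{degenerate} if $\eps\eta^j\in L^{\times p}$ for at least one of them. The next lemma is the Kummer-theoretic argument of \cite[\S3]{AK2}.

\begin{lemma}\label{l:deg}
Every pair in $\cE$ is degenerate.
\end{lemma}

\begin{proof}
Suppose that $(m,n)$ is not degenerate, and put $F:=L(\zeta)$. Modulo $p$th powers we have $\tau(\eps\eta^j)=(\eps\eta^j)^{-j}$. So the two units $\eps\eta^j$ give nontrivial elements of the $\psi$- and $\psi^{-1}$-eigenspaces of $F^\times/F^{\times p}$.

By \eqref{e:disc} and $p^2\mid D$, both $\eps-\eps^{-1}$ and $\eta-\eta^{-1}$ have $\ord_p\ge5/4\ge p/(p-1)$ at every prime above $p$. Thus $(\eps\eta^j)^2\equiv1\pmod{(1-\zeta)^p}$, and both Kummer extensions are unramified \cite[Exercise~9.3]{W}. By Lemma~\ref{l:frame}~(3), both groups $A(\omega^{1\pm(p-1)/4}\chi_D)$ are nontrivial. The two exponents are prime to $(p-1)/4$; one is $0$ and the other is $2$ modulo $4$. Hence the two characters cut out $k_0(\sqrt D)$ and $k_0(\sqrt{pD})$, and $(m,n)\notin\cE$.
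\end{proof}

We will use the following observation repeatedly. If $\beta\in L$ and $\beta^p$ is a product of powers of $\eps$ and $\eta$, then $(\beta\,\tau^2\beta)^p=1$. Since $L$ is real, it follows that
\begin{equation}\label{e:beta}
\tau^2\beta=\beta^{-1},\qquad\beta+\beta^{-1}\in\cO_k .
\end{equation}
For part (2) we also need a special case of a theorem of Corvaja and Zannier. Here $h$ is the logarithmic height.

\begin{theorem}[{\cite[Theorem~1]{CZ}}]\label{t:CZ}
Let $K\subset\mathbb R$ be a number field, and let $f\in\Q[[X_1,X_2]]$ converge near the origin. Let $(x_1,x_2)$ run through a sequence of pairs of units of $K$ which tends to $(0,0)$. Suppose that $f(x_1,x_2)\in\cO_K$, and that $h(x_1)$, $h(x_2)$ and $h(f(x_1,x_2))$ are $O(-\log\max|x_i|)$. Then the sequence lies in finitely many cosets of algebraic subgroups of $\mathbb G_m^2$, on each of which $f$ coincides with a polynomial.
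\end{theorem}

\begin{proof}[Proof of Main Theorem~\ref{m:2}]
(1) From $\cL_i^2-b^2p\cF_i^2=\pm4$ we get $p\nmid\cL_i$ for all $i$; in particular $p\nmid t$. For $i\ge1$, the term $l=0$ of
\[
2^{i-1}\cF_i=\sum_{l\ge0}\binom i{2l+1}t^{i-2l-1}(b^2p)^l
\]
has smaller valuation than all the others, so $\ord_p\cF_i=\ord_pi$. Since $\cF_{n+4l}-\cF_n=\cF_{2l}\cL_{n+2l}$, the map $l\mapsto\cF_{1+4l}$ induces a permutation of $\Z/p^2\Z$. Hence $\cF_n\cL_m\equiv2\cF_m\pmod{p^2}$ holds on an odd residue class modulo $4p^2$.

Now fix $m$ and $j$. The curve
\[
T^p=X^j\,\frac{vX-1}{v-X}
\]
over $k$ is totally ramified over $X=0,\infty,v,v^{-1}$ and has genus $p-1$. Its involution $(X,T)\mapsto(1/X,1/T)$ has two fixed points, so the quotient has genus $(p-1)/2\ge2$. If $\eps\eta^j=\beta^p$ with $\beta\in L$, then by \eqref{e:beta} the point $(\eta,\beta)$ maps to a $k$-rational point of the quotient. This point determines $\eta+\eta^{-1}=\bar\alpha$, and hence $n$. By Faltings' theorem, $(m,n)$ is degenerate for only finitely many $n$. We conclude by Lemma~\ref{l:deg}.

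(2) Fix $j$ and $M>1$. It suffices to show that the pairs with $M^{-1}\le n/|m|\le M$ and $\eps\eta^j=\beta^p$, $\beta\in L$, lie on finitely many lines; we then let $M\to\infty$. Let $U_1,U_2\in\Q[[X,Y]]$ be the convergent series with constant term $1$ defined by
\[
U_1+X/U_1=1+X-(1-X)Y,\qquad U_2+XY^2/U_2=1-X-(1+X)Y .
\]
For large $n$, \eqref{e:alpha} and \eqref{e:eps} give $\eta=vU_1(v^{-2},w^{-1})$ and $\eps=vwU_2(v^{-2},w^{-1})$. Put
\[
U:=(U_2U_1^j)^{1/p}(X_1^{2p},X_2^p),\qquad f:=U+(X_1^{j+1}X_2)^2/U .
\]
The real numbers $x_1:=v^{-1/p}$ and $x_2:=w^{-1/p}$ are units of $K:=k(u^{1/p})$, and
\[
f(x_1,x_2)=x_1^{j+1}x_2(\beta+\beta^{-1})\in\cO_K
\]
by \eqref{e:beta}. All three heights are $O(n)$, and $-\log\max|x_i|\gg_M n$. So Theorem~\ref{t:CZ} applies. As $f(X_1,0)=(1-X_1^{2p})^{1/p}$ is not a polynomial, all the cosets are proper. On a proper coset some nontrivial monomial in $x_1,x_2$ is constant, so some nonzero linear form in $|m|$ and $n$ is constant.

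(3) Here $p\ge13$, so $t\ge3$, $u>3$ and $3^{13}<v\le w\le v^2$. By \eqref{e:alpha} and \eqref{e:eps} we have $v-2<\eta<v$ and $\eps>\eta$. The first and third identities in \eqref{e:eps} then give
\[
\Bigl|\log\frac\eta v\Bigr|<\frac{1.1}w,\qquad
\Bigl|\log\frac\eps{w\eta}\Bigr|=\Bigl|\log\frac{1-\eta^{-2}}{1-\eps^{-2}}\Bigr|<\frac{1.1}{v^2}\le\frac{1.1}w .
\]
So the vector $(\log\eps,\log\eta)$ is at distance less than $2.5/w$ from $(m+n,m)\log u$.

Suppose that $\eps\eta^j\in L^{\times p}$. Write $p=a_1^2+a_2^2$ with $a_2\equiv ja_1\pmod p$. Then there is $\beta\in L$ such that, with $\beta':=\tau\beta$,
\[
\beta^p=\eps^{a_1}\eta^{a_2},\qquad\beta'^{\,p}=\eps^{-a_2}\eta^{a_1}.
\]
Since $p$ divides $m$ and $n$, the numbers
\[
c:=\frac{a_1(m+n)+a_2m}p,\qquad c':=\frac{-a_2(m+n)+a_1m}p
\]
are integers. Replacing $(a_1,a_2)$ by $(-a_2,a_1)$ if necessary, we may assume that $|c|\le|c'|$. The linear map occurring here multiplies lengths by $p^{-1/2}$. Hence $|\log(\beta/u^c)|$ and $|\log(\beta'/u^{c'})|$ are less than $0.7/w$, and
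\[
|c|+|c'|\le\sqrt{2\bigl((m+n)^2+m^2\bigr)/p}\le\sqrt{10/13}\;n<n-1 .
\]
By \eqref{e:beta}, $\mu:=\beta+\beta^{-1}-u^c-u^{-c}$ lies in $\cO_k$. The estimates give $|\mu|\le2u^{|c|}/w$ and $|\bar\mu|\le4.1\,u^{|c'|}$, so
\[
|\mu\bar\mu|\le8.2\,u^{|c|+|c'|-n}\le8.2\,u^{-2}<1 .
\]
Thus $\mu=0$ and $\beta=u^{\pm c}\in k$. By \eqref{e:beta} we get $\beta=\beta'=1$, and so $\eps=\eta=1$, a contradiction. Hence $(m,n)$ is not degenerate.

(4) The field $k_0(\sqrt D)$ determines its quadratic subfield $\Q(\sqrt D)$, and hence $L$. The definition of $\eps$ reads
\[
\eps\eta-v\eps+v\eta=1 .
\]
No subsum on the left vanishes, because $\eps,\eta\notin k$ and $\eps\ne\eta$. In a fixed number field, $1$ can be written in only finitely many ways as a sum of three units with no vanishing subsum \cite{E}. The three terms determine $v^2$, then $\eta$, then $w$, and so they determine $(m,n)$.
\end{proof}

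\begin{remark}\label{r:ERH}
If $(m,n)\in\cN$ is not degenerate, then $\eps$ is not a $p$th power in $L(\zeta)$. By Chebotarev's theorem, $\eps$ is a $p$th power nonresidue modulo infinitely many primes of degree one of $L(\zeta)$. So condition (ii) holds with $i=1$ for infinitely many $q$. By the proof of (1), such pairs exist for every odd $m$.
\end{remark}

\section{Examples}\label{s:ex}

\begin{example}
(1) Let $p=5$ and $d=2$. Then
\[
D=4(5r^4s+20r^2s^3+4s^5)^2-(r^5+20r^3s^2+20rs^4)^2 .
\]
Let $r$ be an odd multiple of $25$, and let $s$ be prime to $r$ with $0<s<r/10$. Apart from finitely many $(r,s)$, the class numbers of the imaginary quadratic fields $\Q(\sqrt D)$, $\Q(\sqrt{2D})$, $\Q(\sqrt{5D})$ and $\Q(\sqrt{10D})$ are all divisible by $5$.

(2) Let $p\equiv5\pmod8$ with $p>5$, and let $n$ be any positive odd multiple of $p^2$. Then $p^2$ divides $D_{n,n}=b\cF_{2n}(2-\cL_n)$. By Main Theorem~\ref{m:2}~(3) and (4), the fields
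\[
k_0\Bigl(\sqrt{b\cF_{2n}(2-\cL_n)}\Bigr),\qquad k_0\Bigl(\sqrt{pb\cF_{2n}(2-\cL_n)}\Bigr)
\]
form an infinite family of pairs in which every member has a primitive class of order $p$.
\end{example}

\begin{example}\label{e:counter}
Let $p=5$ and $(m,n)=(-7,19)$. Then $\cF_m=13$, $\cL_m=-29$, $\cF_n=4181$ and $\cL_n=9349$. We find $D_{m,n}=-105^2\cdot319$, so (i) holds. Moreover
\begin{align*}
f_\alpha(X)&=X^4+271121X^3-7882869X^2+271121X+1\\
&\equiv(X^2-4X+1)(X^2-5X+1)\pmod{19}.
\end{align*}
As $4^2+4-1=19$, the roots of the first factor are primitive fifth roots of unity in $\FF_{19^2}$. They are not fifth powers there, because $25\nmid19^2-1$. So (ii) holds with $q=19$ and $i=2$.

However, $\Q(\sqrt{5D_{m,n}})=\Q(\sqrt{-1595})$ has class number $16$. The reduced forms of discriminant $-1595$ are
\begin{gather*}
(1,1,399),\quad(3,\pm1,133),\quad(7,\pm1,57),\quad(19,\pm1,21),\quad(5,5,81),\\
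(9,\pm5,45),\quad(15,\pm5,27),\quad(11,11,39),\quad(13,\pm11,33),\quad(21,13,21).
\end{gather*}
Thus $(-7,19)\in\cE$.

The step of \cite{AK2} which fails is the second lemma of \S6, which deduces $\eps,\eta\in L^{\times p}$ from $\eps^i\eta^j\in L^{\times p}$. Its proof uses an automorphism over $k$ which inverts $\eps$ and fixes $\eta$, and the last identity in \eqref{e:eps} shows that there is none. For this reason the two units $\eps\eta^j$ had to be treated separately in \S\ref{s:proof2}.
\end{example}

\end{document}
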